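\documentclass[12pt]{amsart}
\usepackage[parfill]{parskip}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{times}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{defn}[thm]{\bf Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\XX}{\mathfrak{X}}
\newcommand{\cur}[1]{[\![#1]\!]}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{A phase rule for area minimizing surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $M$ be a compact, orientable, mean convex $3$-manifold with smooth boundary, and let $1\le k\le\infty$. We show that in a $C^k$-generic $d$-parameter family of simple closed curves in $\partial M$, no curve bounds more than $d+1$ area minimizing disks, or more than $d+1$ absolutely area minimizing surfaces. The parameters with more than $j$ minimizers form a set of Hausdorff dimension at most $d-j$. These bounds are sharp in the round ball. We also prove them for least area disks in $\R^n$, and for area minimizing currents with connected boundary in every dimension and codimension. For disconnected boundaries the sharp bound is $2^d$.
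\end{abstract}

\maketitle

\section{Introduction}

A solution of the Plateau problem need not be unique, but one expects a tie between two solutions to be an accident. In this paper we determine how many solutions can tie when the boundary is allowed to depend on $d$ parameters.

Generic uniqueness in Euclidean space goes back to Tromba \cite{Tr} for disks and to Morgan \cite{Mo1,Mo2,Mo3} for surfaces of arbitrary topology; see also White \cite{Wh}. Caldini, Marchese, Merlo and Steinbr\"uchel \cite{CMMS} proved it for integral currents in every dimension and codimension. In these results the boundary is perturbed freely in the ambient space. For curves confined to the boundary of a mean convex $3$-manifold $M$, Coskunuzer proved generic uniqueness of disks in the $C^3$-topology when $M\subset\R^3$ \cite{Co2}, and of disks and surfaces in the $C^0$-topology when $H_2(M;\mathbb Z)=0$ \cite{Co1}. Coskunuzer and Etg\"u \cite{CE} removed the homological assumption, and asked what happens in the $C^k$-topology.

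We answer their question as the case $d=0$ of a more general statement. Let $P=[0,1]^d$. For a family of boundaries $\gamma=(\gamma_t)_{t\in P}$, put
$$\NN_j(\gamma)=\{t\in P:\ \gamma_t \text{ bounds more than } j \text{ minimizers}\}.$$
Throughout, $\dim$ is Hausdorff dimension, and a set of negative dimension is empty. A property is \emph{generic} if it holds on a countable intersection of open dense sets.

\noindent{\bf Theorem 3.1.} Let $M$ be a compact, orientable, mean convex $3$-manifold with smooth boundary, $d\ge0$ and $1\le k\le\infty$. Consider either area minimizing disks and nullhomotopic curves, or absolutely area minimizing surfaces and nullhomologous curves. A $C^k$-generic $d$-parameter family $\gamma$ of simple closed curves in $\partial M$ satisfies
$$\dim\NN_j(\gamma)\le d-j\qquad(1\le j\le d+1).$$
In particular, no member of the family bounds more than $d+1$ minimizers. The same holds for area minimizing hypersurfaces with connected boundary in $\partial M$, when $M$ has any dimension at least $3$.

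This is the form of the Gibbs phase rule: coexistence of $j+1$ phases costs $j$ parameters. The rule also holds for unconstrained boundaries.

\noindent{\bf Theorem 3.2.} The same bounds hold for least area disks in $\R^n$, and for area minimizing integral currents of dimension $m\ge2$ with connected boundary in $\R^n$ or in a closed Riemannian $n$-manifold, $n>m$. For currents whose boundary may be disconnected, a generic family satisfies $\dim\NN_{2^{j-1}}(\gamma)\le d-j$ for $1\le j\le d+1$. In particular, no member bounds more than $2^d$ minimizers.

For $d=0$, Theorem 3.2 is a version of the known results above. For $d\ge1$ we know of no earlier bound on the number of minimizers in any of these settings. Theorem 4.1 shows that the bounds $d+1$, $d-j$ and $2^d$ are attained on open sets of families.

The proof has two parts. The least area is a semiconcave function of the boundary, and the first variations of the minimizers are supergradients. Hence in a generic family they span an affine space of dimension at most $d$. This part adapts the method of Bernard and Contreras \cite{BC} for Mather measures. Convexity was also used recently by Niu \cite{Ni} for generic uniqueness of isoperimetric regions.

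A bound on this dimension does not bound the number of minimizers. For instance, a great circle in the boundary of a hemisphere of $S^3$ bounds a continuum of minimizers whose first variations lie on a line. The second part, which is the main new point, shows that such affine relations never occur in a generic family. A relation among the conormals of several minimal surfaces is a free boundary condition. Either it is elliptic, and then the common boundary is smooth, or it implies a relation of higher degree. The second alternative cannot repeat forever, by the Vandermonde determinant. Since the boundary can be made rough, the relation can be destroyed.

The regularity step is modelled on the theory of junctions of Kinderlehrer, Nirenberg and Spruck \cite{KNS}; see also Krummel \cite{Kr}. Recovering a minimizer from its conormal is Morgan's idea \cite{Mo1}. Roughness of the boundary was used in \cite{CMMS} to exclude two-sided boundary points.

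Section 2 fixes the setting and collects the facts we need about minimizers. The two main theorems are proved in Section 3, and their sharpness in Section 4. In Section 5 we show that, for $k\ge2$, uniqueness for extreme curves holds on an open dense set.

\section{Preliminaries}

Ambient manifolds, their boundaries and their metrics are $C^\infty$. \emph{Mean convex} means that the boundary has nonnegative mean curvature with respect to the inward normal.

\begin{defn}
We treat four problems at once. In each, the boundary is an embedding $\gamma:X\to B$, with image $\Gamma$, of a closed oriented manifold $X$ of dimension $m-1\ge1$.
\begin{itemize}
\item[(I)] $M$ is a compact, orientable, mean convex $3$-manifold, $B=\partial M$ and $X=S^1$. The competitors are disks in $M$.
\item[(II)] $M$ is a compact mean convex $(m+1)$-manifold, $B=\partial M$ and $X$ is connected. The competitors are integral $m$-currents in $M$.
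\item[(III)] $B=M=\R^n$, $n\ge3$, and $X=S^1$. The competitors are disks.
\item[(IV)] $B=M$ is $\R^n$ or a closed Riemannian $n$-manifold, $n>m$. The competitors are integral $m$-currents.
\end{itemize}
An embedding is \emph{admissible} if it bounds a competitor. We write $A(\gamma)$ for the least area, and call a competitor attaining it a \emph{minimizer}. Let $\PP^k$ be the space of $C^k$ maps $P\times X\to B$ such that each $\gamma_t$ is an admissible embedding. It is open in $C^k(P\times X,B)$, so it is a Baire space.
\end{defn}

For $m=2$, the minimizers in (II) are the absolutely area minimizing surfaces. In (I) and (II) we fix a closed Riemannian manifold $N$ containing $M$ as a domain. In (III) and (IV) we put $N=M$.

A \emph{disk} is a continuous $W^{1,2}$ map $u:\overline D\to M$ whose boundary values parametrize $\gamma$ monotonically. Minimizing disks are taken to be conformal, and are counted up to conformal automorphisms of $D$. We normalize them by $u=\gamma$ at the cube roots of unity and use the $W^{1,2}$ distance. For currents we use the flat distance.

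Let $\XX$ be the space of smooth compactly supported vector fields on $M$ that are tangent to $B$. Fix a $C^1$-dense sequence $V_1,V_2,\dots$ in $\XX$. The \emph{first variation} of a minimizer $T$ is the functional $\delta T(V)=\int_T\operatorname{div}_TV$ on $\XX$.

A \emph{sheet} is an $m$-dimensional minimal submanifold of $N$ whose boundary is an open piece of $\Gamma$. Its \emph{conormal} $\nu$ is the inward unit vector tangent to the sheet and normal to $\Gamma$.

\begin{lem}[\cite{MY,HH,DHT}]\label{disks}
In {\rm(I)} and {\rm(III)}, minimizers exist. They are conformal harmonic maps to $N$ which send $\partial D$ homeomorphically onto $\Gamma$. If $\gamma$ is smooth, they are smooth on $\overline D$ and have finitely many branch points. In {\rm(I)} they are embedded.
\end{lem}

\begin{lem}\label{compact}
Let $\gamma_i\to\gamma$ in $C^1$ be admissible embeddings, and let $T_i$ be a minimizer for $\gamma_i$. Then a subsequence converges to a minimizer $T$ for $\gamma$, and along it $\delta T_i(V)\to\delta T(V)$ for all $V\in\XX$.
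\end{lem}

\begin{proof}
There are diffeomorphisms of $M$ carrying $\gamma$ to $\gamma_i$ and tending to the identity in $C^1$. Hence $A(\gamma_i)\to A(\gamma)$. For currents, the Federer--Fleming compactness theorem gives a minimizing limit. The masses converge, so the first variations converge by Reshetnyak's continuity theorem.

For disks $u_i$, the Courant--Lebesgue lemma makes the boundary values equicontinuous. A weak $W^{1,2}$ limit $u$ is harmonic \cite{SU}, and it is continuous on $\overline D$ because its trace is continuous \cite{Q}. Its energy $\mathcal E(u)$ satisfies
$$A(\gamma)\le\operatorname{Area}(u)\le\mathcal E(u)\le\liminf\mathcal E(u_i)=A(\gamma).$$
So $u$ is a conformal minimizer, and the convergence is strong.
\end{proof}

\begin{rmk}\label{usc}
Suppose that $K(\gamma)\subset P$ and that $\{(\gamma,t):t\in K(\gamma)\}$ is closed in $\PP^k\times P$. Then $K(\gamma)$ is compact and upper semicontinuous in $\gamma$. Thus the conditions $K(\gamma)=\emptyset$ and $\HH^\beta_\infty(K(\gamma))<\epsilon$ are open, and $\dim K(\gamma)\le\beta$ is a $G_\delta$ condition.
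\end{rmk}

Now let $T$ be a minimizing current with smooth boundary. A point of $\Gamma$ is \emph{regular} if, near it, $\operatorname{spt}T$ lies in a smooth $m$-manifold $\Xi$. Then $\Gamma$ divides $\Xi$ into halves $\Xi^\pm$, and locally $T=Q\cur{\Xi^+}+(Q-1)\cur{\Xi^-}$ with $Q\ge1$. The point is \emph{one-sided} if $Q=1$. In that case $T$ is locally a smooth sheet, and
\begin{equation}\label{fv}
\delta T(V)=-\int_\Gamma\ip V\nu
\end{equation}
for $V$ supported near the point. The \emph{pieces} of $T$ are the components of its interior regular set, regarded as multiplicity one currents oriented by $T$.

A minimizing disk is regarded as a single piece. Its unbranched boundary points are regarded as regular and one-sided, and (\ref{fv}) holds for all $V$.

The next lemma is contained in \cite[Theorem 2.1]{DDHM} in case (IV). We repeat that argument in order to cover (II).

\begin{lem}\label{pieces}
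Let $T$ be a minimizer in {\rm(II)} or {\rm(IV)} with smooth boundary.
\begin{enumerate}
\item The regular points are open and dense in $\Gamma$, and the interior singular set is $\HH^{m-1}$-null.
\item If $X$ is connected, then $T$ equals its only piece, and all regular points are one-sided.
\item If all regular points are one-sided, then $T$ is the sum of its pieces. Each component of $\Gamma$ has exactly one piece attached to it, and each piece is attached to some component.
\end{enumerate}
\end{lem}

\begin{proof}
For currents that are locally minimizing in $N$, (1) consists of the boundary theorem \cite[Theorem 1.6]{DDHM} and the interior theorem \cite{Alm}; see \cite{HS,St} for hypersurfaces. So we check that in (II), $T$ minimizes in $N$ near each $p\in\partial M$.

Let $\mathbf n$, $H$ and $J=\Delta+|\mathrm{II}|^2+\operatorname{Ric}(\mathbf n,\mathbf n)$ be the outer normal, the mean curvature and the Jacobi operator of $\partial M$. For large $C$, the function $\phi=1-C\operatorname{dist}(\cdot,p)^2$ satisfies $\phi>0$ and $J\phi<0$ near $p$. There, for small $s\ge0$, the hypersurfaces $\exp(s\phi\mathbf n)$ have mean curvature $H-sJ\phi+O(s^2)\ge0$. Their unit normal field therefore has nonnegative divergence, so projection to $\partial M$ along its integral curves does not increase $m$-area. This projection retracts a neighborhood of $p$ into $M$, and turns any local competitor in $N$ into a competitor in $M$ of no larger mass.

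Let $\Lambda$ be a piece. The multiplicity of $T$ on $\Lambda$ is constant. Since the singular set is $\HH^{m-1}$-null, $\partial\Lambda$ is supported in $\Gamma$, and hence is a linear combination of the components of $\Gamma$ \cite[4.1.20, 4.1.31]{Fe}. The coefficient of a component can be read off at any of its regular points. Moreover $\partial\Lambda\ne0$, since otherwise removing $\Lambda$ would decrease the mass. This proves (3).

If $X$ is connected, let $\Lambda$ contain $\Xi^+$ at some regular point. It does not contain $\Xi^-$, where the multiplicity is different. So $\partial\Lambda=\cur\Gamma$, and minimality gives $T=\Lambda$.
\end{proof}

We will use the following condition on $\Gamma$:
\begin{equation}\tag{$*$}
\begin{array}{c}
\text{no open piece of $\Gamma$ lies in the interior of}\\
\text{an $m$-dimensional minimal submanifold.}
\end{array}
\end{equation}
It implies that all regular points are one-sided.

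\begin{lem}\label{uc}
Let $\gamma$ be smooth, and in {\rm(III)} assume $(*)$. Let $\Lambda,\Lambda'$ be pieces of minimizers $T,T'$. If they have the same conormal along a nonempty open set of one-sided regular points, then $\Lambda=\Lambda'$.
\end{lem}

\begin{proof}
Near such a point the two sheets are graphs over the same domain, with the same Cauchy data. Their difference $w$ satisfies $|h^{ab}\partial_{ab}w|\le C(|w|+|Dw|)$ with $h^{ab}$ smooth and positive definite. Extending $w$ by zero and applying Aronszajn's unique continuation theorem \cite{Ar}, we find that the sheets coincide near the point.

In (I), (II) and (IV), the set $\Lambda\setminus\operatorname{Sing}T'$ is connected, because $\operatorname{Sing}T'$ is relatively closed and $\HH^{m-1}$-null. The points of this set near which the two supports agree form a nonempty open subset. It is also closed, by unique continuation. Hence $\Lambda\setminus\operatorname{Sing}T'\subset\Lambda'$. The symmetric inclusion holds too, and the orientations agree at the boundary. So $\Lambda=\Lambda'$.

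In (III), write the two disks as $u=\operatorname{Re}F$ and $v=\operatorname{Re}G$, with $F,G:\overline D\to\mathbb C^n$ smooth and holomorphic in $D$. On some open set, $u=v\circ\psi$ with $\psi$ holomorphic. After adding a constant to $G$, we have $F=G\circ\psi$ there. Let $R$ be the irreducible component of the analytic curve $\{(z,w)\in D\times D:F(z)=G(w)\}$ that contains the graph of $\psi$. Both projections $R\to D$ are open.

Suppose that $R$ accumulates at $(z,w)\in D\times\partial D$. The image under $F$ of a small neighborhood of $z$ is an analytic curve $\mathcal C$, defined near $F(z)$ by holomorphic equations $f_\alpha=0$. Each $f_\alpha\circ G$ vanishes on an open subset of a small half-disk at $w$, hence on all of it. So an arc of $\Gamma$ lies in $\operatorname{Re}\mathcal C$. A subarc then lies in an embedded minimal surface, contrary to $(*)$. Likewise, $R$ does not accumulate on $\partial D\times D$.

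Thus both projections are proper. Choose $z_0,w_0\in\partial D$ with $u(z_0)=v(w_0)$, neither a branch point. If $(z,w)\in R$ and $z$ is near $z_0$, then $w$ is near $w_0$, where $v$ is injective. So the first projection has degree one, and by symmetry so does the second. Therefore $R$ is the graph of a conformal automorphism $\psi$, and $u=v\circ\psi$.
\end{proof}

\section{The number of minimizers in a generic family}

We now prove the two main theorems. Fix $d\ge0$ and $1\le k\le\infty$.

\begin{thm}\label{extreme}
In {\rm(I)} and {\rm(II)}, a generic $\gamma\in\PP^k$ satisfies $\dim\NN_j(\gamma)\le d-j$ for $1\le j\le d+1$.
\end{thm}

\begin{thm}\label{free}
The same holds in {\rm(III)}, and in {\rm(IV)} if $X$ is connected. In {\rm(IV)} with arbitrary $X$, a generic $\gamma\in\PP^k$ satisfies $\dim\NN_{2^{j-1}}(\gamma)\le d-j$ for $1\le j\le d+1$.
\end{thm}

Both follow from two propositions, which hold in all four problems. Let $\rho(\gamma_t)$ be the dimension of the affine hull of $\{\delta T: T\text{ is a minimizer for }\gamma_t\}$.

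\begin{prop}\label{convex}
A generic $\gamma\in\PP^\infty$ satisfies $\dim\{t:\rho(\gamma_t)\ge j\}\le d-j$ for $1\le j\le d+1$.
\end{prop}

\begin{prop}\label{indep}
A generic $\gamma\in\PP^\infty$ has the following property for every $t\in P$. Let $S_1,\dots,S_r$ be smooth sheets along a neighborhood of a point $x$ in $\Gamma_t$. Let $p_i$ be the orthogonal projection to $TB$ of the conormal of $S_i$. Suppose that the $p_i(x)$ are distinct, and that $\sum a_ip_i=0$ near $x$ for some constants $a_i$. Then $a_i=0$ whenever $T_xS_i\ne T_xB$.
\end{prop}

\begin{proof}[Proof of Theorems \ref{extreme} and \ref{free}]
The set $\NN_b(\gamma)$ is the union, over $q\in\mathbb N$, of the sets of $t$ for which $\gamma_t$ has $b+1$ minimizers at mutual distance at least $1/q$. By Lemma \ref{compact}, Remark \ref{usc} applies to these sets. So the families satisfying the conclusion form a $G_\delta$ in $\PP^k$. Since $\PP^\infty$ is a Baire space and is dense in $\PP^k$, it suffices to prove the conclusion for a smooth family satisfying both propositions.

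Fix $t$. In (III) and (IV) we have $\dim B>m$, so $\Gamma_t$ satisfies $(*)$. Indeed, otherwise there would be two sheets with conormals $\nu$ and $-\nu$, contrary to Proposition \ref{indep}. By Lemma \ref{pieces}, in all four problems every minimizer is the sum of its pieces, and all its regular boundary points are one-sided. Let $T_0,\dots,T_r$ be distinct minimizers for $\gamma_t$.

\noindent{\bf Claim:} If $\sum a_i=0$ and $\sum a_i\,\delta T_i=0$, then for every piece $\Lambda$ the number
$$b_\Lambda=\sum\{a_i:\Lambda\text{ is a piece of }T_i\}$$
is zero.

\noindent{\em Proof of the Claim:} Fix a component $\Gamma'$ of $\Gamma_t$, and consider the pieces attached to it. Each $T_i$ has exactly one of them, so $\sum b_\Lambda=0$, the sum being over these pieces. By Lemmas \ref{pieces} and \ref{uc}, there is a point $x\in\Gamma'$, regular for all $T_i$, at which different pieces have different conormals. Their projections $p_\Lambda(x)$ are also different. This is trivial if $B=M$. If $B=\partial M$, it holds because a unit vector that does not point out of $M$ is determined by its tangential part.

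By (\ref{fv}), $\sum b_\Lambda p_\Lambda=0$ near $x$. Proposition \ref{indep} gives $b_\Lambda=0$, except possibly for pieces tangent to $B=\partial M$ at $x$. There are at most two of these, with opposite conormals. Their coefficients satisfy $b_+-b_-=0$ and $b_++b_-=0$, so they vanish as well. Every piece is attached to some component, and the claim follows.

Associate to $T_i$ the vector $I_i$ with entries $0$ and $1$ that records which pieces it has. These vectors are distinct. By the claim, every affine relation among the $\delta T_i$ holds among the $I_i$. So the $I_i$ span an affine space of dimension at most $\rho=\rho(\gamma_t)$.

If $X$ is connected, the $I_i$ are distinct coordinate vectors, so $r\le\rho$. Hence $\NN_j(\gamma)\subset\{t:\rho(\gamma_t)\ge j\}$. In general, an affine space of dimension $\rho$ projects injectively to some $\rho$ of the coordinates, so $r+1\le2^\rho$. Hence $\NN_{2^{j-1}}(\gamma)\subset\{t:\rho(\gamma_t)\ge j\}$. Proposition \ref{convex} finishes the proof.
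\end{proof}

It remains to prove the two propositions. For the first we use the following theorem \cite{AAC}: if $f$ is locally semiconcave on an open subset of $\R^q$, then the set where its superdifferential has dimension at least $j$ has $\sigma$-finite $\HH^{q-j}$ measure.

\begin{proof}[Proof of Proposition \ref{convex}]
For integers $L\ge j$ and $q\ge1$, let $K(\gamma)=K_{j,L,q}(\gamma)$ be the set of $t$ for which $\gamma_t$ has minimizers $T_0,\dots,T_j$ such that the $j\times L$ matrix
\begin{equation}\label{matrix}
\big(\delta T_a(V_i)-\delta T_0(V_i)\big)_{1\le a\le j,\ 1\le i\le L}
\end{equation}
has all $j$ singular values at least $1/q$. The union of these sets over $L$ and $q$ is $\{t:\rho(\gamma_t)\ge j\}$. By Lemma \ref{compact} and Remark \ref{usc}, the condition $\dim K(\gamma)\le d-j$ defines a $G_\delta$. It suffices to show that this $G_\delta$ is dense.

Take $\gamma\in\PP^\infty$ and extend it smoothly to a neighborhood of $P$. For $s\in\R^L$, let $\Phi_s$ be the time one flow of $\sum s_iV_i$. Put $\gamma_{t,s}=\Phi_s\circ\gamma_t$ and $f(t,s)=A(\gamma_{t,s})$.

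Near any $t_0$ there are compactly supported diffeomorphisms $\Theta_t$ of $M$, smooth in $t$, with $\Theta_t\circ\gamma_{t_0}=\gamma_t$. For $y=(t,s)$ write $\Psi_y=\Phi_s\Theta_t$. If $T$ is a minimizer for $\gamma_y$, then
$$a_T(y')=\operatorname{Area}(\Psi_{y'}\Psi_y^{-1}T)$$
satisfies $a_T\ge f$ and $a_T(y)=f(y)$. Its second derivatives are locally bounded, independently of $y$ and $T$. Hence $f$ is locally semiconcave, and $Da_T(y)$ is a supergradient of $f$ at $y$. Moreover,
$$\partial_{s_i}a_T(y)=\delta T(W_i),\qquad W_i=(\partial_{s_i}\Phi_s)\circ\Phi_s^{-1},$$
and $W_i\to V_i$ in $C^1$ as $s\to0$.

Let $\Sigma$ be the set where the superdifferential of $f$ has dimension at least $j$. If $s$ is small enough and $t\in K(\Phi_s\circ\gamma)$, the matrix (\ref{matrix}) still has rank $j$ when $V_i$ is replaced by $W_i$. Thus
$$K(\Phi_s\circ\gamma)\subset\{t:(t,s)\in\Sigma\}.$$
The set $\Sigma$ has $\sigma$-finite $\HH^{d+L-j}$ measure. If $j=d+1$, its projection to $\R^L$ is null, so almost every slice is empty. If $j\le d$, Eilenberg's inequality \cite[2.10.25]{Fe} shows that almost every slice has $\sigma$-finite $\HH^{d-j}$ measure. In both cases $\dim K(\Phi_s\circ\gamma)\le d-j$ for almost every small $s$.
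\end{proof}

The second proposition rests on a lemma about rough boundaries.

\begin{lem}\label{rough}
Let $Y\subset N$ be a smooth $m$-dimensional submanifold. Let $\Gamma\subset Y$ be a $C^{2,\alpha}$ hypersurface that is nowhere $C^\infty$, with unit normal $e$ in $Y$. Let $S_1,\dots,S_r$ be $C^{2,\alpha}$ sheets with boundary $\Gamma$, and put $c_i=\ip{\nu_i}e$. Suppose that $c_1,\dots,c_r$ are distinct at each point, and that $\sum a_ic_i$ is constant for some constants $a_i$. Then $a_i(1-c_i^2)\equiv0$ for every $i$.
\end{lem}

\begin{proof}
Put $\mu_l=\sum a_ic_i^l$.

\noindent{\bf Claim:} If $l\ge1$ and $\mu_l$ is constant, then $\mu_{l+1}\equiv\mu_{l-1}$.

Since $\mu_0$ and $\mu_1$ are constant, the claim applies to every $l$ by induction. It gives $\sum_ia_i(1-c_i^2)c_i^{l-1}=0$ for $l=1,\dots,r$. The Vandermonde matrix of the $c_i$ is invertible, and the lemma follows.

\noindent{\em Proof of the Claim:} Suppose that $\mu_{l+1}\ne\mu_{l-1}$ at some point. We show that $\Gamma$ is smooth near it. Choose smooth coordinates centered there, with the metric standard at $0$, such that $T_0\Gamma=\R^{m-1}$ and $Y=\R^{m-1}\oplus\R e_0$, where $e_0=e(0)$. Then $\Gamma=\{x+\phi(x)e_0\}$ with $\phi(0)=0$ and $D\phi(0)=0$.

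Let $f(x,s)$ be a $C^{2,\alpha}$ harmonic function on a half-ball $\{s\ge0\}$ with $f(x,0)=\phi(x)$ near $0$. After subtracting a multiple of $s$, we have $Df(0)=0$. Let $\pi_i$ be the orthogonal projection onto $Q_i=(T_0S_i)^\perp$. The map
$$(x,s,v)\mapsto x+s\nu_i(0)+f(x,s)e_0+v,\qquad v\in Q_i,$$
has invertible differential at $0$, and takes $\{s=0,\ v=0\}$ to $\Gamma$. So near $0$ the sheet $S_i$ is parametrized by
$$F_i(x,s)=x+s\nu_i(0)+f(x,s)e_0+v_i(x,s),$$
where $v_i$ is $C^{2,\alpha}$ with values in $Q_i$, $v_i(x,0)=0$ and $Dv_i(0)=0$.

The functions $(f,v_1,\dots,v_r)$ solve the second order system
$$\Delta f=0,\qquad\pi_i(\text{mean curvature vector of }F_i)=0,$$
with the boundary conditions $v_i=0$ and $\mu_l=\text{const}$ on $\{s=0\}$. The system is smooth in its arguments. On the boundary, $c_i$ is a smooth function of $(x,f,Df,Dv_i)$.

The principal part of the linearized system at $0$ is
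$$\Delta\dot f=0,\qquad\Delta\dot v_i+(\Delta\dot f)\,\pi_ie_0=0.$$
It is equivalent to the Laplace equation for every component. To leading order, the variation of $e$ lies in $\R^{m-1}$, and the variation of $\nu_i$ is $\pi_i(\partial_s\dot f\,e_0+\partial_s\dot v_i)$ modulo $\R^{m-1}$. Since $\ip{\pi_ie_0}{e_0}=1-c_i(0)^2$, the principal parts of the linearized boundary conditions are
$$\dot v_i=0,\qquad l\sum_ia_ic_i^{l-1}\Big((1-c_i^2)\,\partial_s\dot f+\ip{\partial_s\dot v_i}{e_0}\Big)=0,$$
with the $c_i$ evaluated at $0$.

Consider a bounded solution of this constant coefficient problem that depends on $x$ through a factor $\exp(\sqrt{-1}\,\xi\cdot x)$, $\xi\ne0$. It is a constant vector times $\exp(\sqrt{-1}\,\xi\cdot x-|\xi|s)$. The Dirichlet conditions give $\dot v_i=0$. The last condition then reads $l(\mu_{l-1}-\mu_{l+1})|\xi|\dot f=0$, so $\dot f=0$. This is the complementing condition.

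A $C^{2,\alpha}$ solution of a smooth second order elliptic system, with smooth complementing boundary conditions of order at most one, is $C^\infty$ up to the boundary \cite[Theorem 11.1]{ADN}, \cite[\S6.8]{Mor}. Hence $\phi=f(\cdot,0)$ is smooth near $0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{indep}]
Fix a closed coordinate ball $U\subset X$ from a countable basis, a field $E\in\{V_1,V_2,\dots\}$, and integers $r,q\ge1$. Let $Z\subset\PP^3$ be the set of families $\gamma$ for which there are $t\in P$, numbers $a_1=1,a_2,\dots,a_r\in[-q,q]$, and minimal immersions $F_i:U\times[0,1]\to N$ such that
$$F_i(\cdot,0)=\gamma_t|_U,\qquad\|F_i\|_{C^{2,1/2}}\le q,\qquad|dF_i(w)|\ge|w|/q,$$
and such that, along $\gamma_t(U)$,
\begin{equation}\label{bad}
\begin{gathered}
\sum a_i\ip{\nu_i}E=0,\qquad|\ip{\nu_i-\nu_{i'}}E|\ge1/q\quad(i\ne i'),\\
|E^\perp|^2-\ip{\nu_1}E^2\ge1/q.
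\end{gathered}
\end{equation}
Here $E^\perp$ is the component of $E$ normal to $\Gamma_t$. By the Arzel\`a--Ascoli theorem, $Z$ is closed in $\PP^3$.

A smooth family that violates the proposition lies in one of these countably many sets. Indeed, we may assume that $a_1=1$ and $T_xS_1\ne T_xB$. We then choose $E$ with $E(x)\notin T_xS_1$ and with the numbers $\ip{p_i(x)}{E(x)}$ distinct, and take $U$ small and $q$ large. So it suffices to show that $Z\cap\PP^\infty$ has empty interior in $\PP^\infty$.

Suppose that $\gamma$ is an interior point. Let $\Phi_y$ be the flow of $E$. For a function $\phi$ on $X$, put
$$\gamma^\phi_t(x)=\Phi_{\phi(x)}(\gamma_t(x)).$$
There are $l\ge3$ and $\epsilon>0$ such that $\gamma^\phi\in Z$ for all smooth $\phi$ with $\|\phi\|_{C^l}<\epsilon$. We take $\epsilon$ so small that $\gamma^\phi\in\PP^3$ whenever $\|\phi\|_{C^l}<\epsilon$. As $Z$ is closed, $\gamma^\phi\in Z$ for all such $\phi$ of class $C^l$. Choose one that is nowhere $C^\infty$, and let $t,a_i,F_i$ be the corresponding data.

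By the last inequality in (\ref{bad}), $E$ is not tangent to $\gamma_t^\phi(U)$. So the smooth map $(x,y)\mapsto\Phi_y(\gamma_t(x))$ is an immersion along the graph of $\phi|_U$. Locally its image is a smooth $m$-manifold $Y$. In $Y$, the graph of $\phi$ is a nowhere smooth hypersurface with unit normal $e=E^\perp/|E^\perp|$. Now (\ref{bad}) says that $\sum a_ic_i=0$, that the $c_i$ are distinct, and that $c_1^2<1$. Since $a_1=1$, this contradicts Lemma \ref{rough}.
\end{proof}

\section{Sharpness of the bounds}

We show here that curves on the round sphere already attain our bounds.

\begin{thm}\label{sharp}
Let $X=S^1$. Let $M$ be the unit ball of $\R^3$ in {\rm(I)} and {\rm(II)}, and $M=\R^n$ in {\rm(III)} and {\rm(IV)}. For $1\le j\le d$ there is a nonempty open set of families $\gamma\in\PP^k$ with $\NN_j(\gamma)\ne\emptyset$ and $\dim\NN_j(\gamma)\ge d-j$. If $X$ is a union of $d$ circles, then in {\rm(IV)} there is a nonempty open set of families having a member with at least $2^d$ minimizers.
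\end{thm}

\begin{proof}
The curves will oscillate rapidly, so we first solve a limit problem. Write points of $\R^3$ as $(x,z)\in\R^2\times\R$. Let $\mathbb B$ be the open unit ball, and let $\theta$ be the longitude on $S^2$.

Fix heights $-\frac12<h_0<\dots<h_j<\frac12$. Choose smooth functions $b_i\ge0$ supported in $(-\frac12,\frac12)$, with $b_i(h_{i'})=\delta_{ii'}$. For $\tau=(\tau_0,\dots,\tau_j)$ in the standard simplex $\Delta$, put
$$g_\tau(z)=\prod_i(z-h_i)^2+\sum_i\big(\max_{i'}\tau_{i'}-\tau_i\big)b_i(z).$$
This function is nonnegative, and its zeros are the $h_i$ for which $\tau_i$ is maximal. Let $\psi=1-\epsilon g_\tau$, and consider the divergence free field
$$W=\big(-\tfrac12\psi'(z)x,\ \psi(z)\big).$$
Since $g_\tau\ge0$ is locally bounded in $C^2$, we have $(g_\tau')^2\le Cg_\tau$ on $[-1,1]$, uniformly in $\tau$. Hence for a small fixed $\epsilon>0$, $|W|^2\le1-\epsilon g_\tau$ on $\overline{\mathbb B}$.

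On $S^2$, the normal component $w=\ip W{(x,z)}$ depends only on $z$ and is uniformly close to $z$. Define $\lambda_\tau(z)$ to be $1$ for $z<-\frac12$, to be $\frac12(1-w)\in(0,1)$ for $|z|\le\frac12$, and to be $0$ for $z>\frac12$. For a set $G\subset\mathbb B$ of finite perimeter, with trace $\chi$ on $S^2$ and outer normal $\mathbf n$, let
$$J_\tau(G)=\operatorname{Per}(G;\mathbb B)+\int_{S^2}|\chi-\lambda_\tau|.$$
This is the mass of the real current $\partial\cur G-\lambda_\tau\cur{S^2}$. By the divergence theorem,
$$J_\tau(G)=\int_{S^2}\lambda_\tau+\int_{\mathbb B\cap\partial^*G}\big(1-\ip W{\mathbf n}\big)+\int_{S^2}\chi\,(1-2\lambda_\tau-w).$$
The middle term is nonnegative. It vanishes only if $\mathbb B\cap\partial^*G$ lies in the planes $\{g_\tau=0\}$, with $\mathbf n$ pointing up. The factor $1-2\lambda_\tau-w$ is negative on the lower cap, zero on the band $|z|\le\frac12$, and positive on the upper cap. Therefore the minimizers of $J_\tau$ are exactly the sets $G_i=\mathbb B\cap\{z<h_i\}$ with $\tau_i$ maximal.

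For a large integer $\ell$, let $\Omega_{\tau,\ell}\subset S^2$ be the lower cap together with the $\ell$ teeth
$$\big\{|z|\le\tfrac12,\ \operatorname{dist}(\ell\theta/2\pi,\mathbb Z)\le\tfrac12\lambda_\tau(z)\big\}.$$
Near $z=\pm\frac12$ this region does not depend on $\tau$. Round its corners there, independently of $\tau$, changing it by a set of area at most $1/\ell$. Its boundary is then a smooth simple closed curve $\gamma_{\tau,\ell}$, depending continuously on $\tau$. If $\ell\to\infty$ and $\tau^\ell\to\tau$, the characteristic functions of $\Omega_\ell=\Omega_{\tau^\ell,\ell}$ converge weakly to $\lambda_\tau$.

Let $\tau_i$ be maximal. Take the flat disk at height $h_i$, and attach to it the $\ell$ components of $\Omega_\ell\cap\{z>h_i\}$ and the $\ell$ components of $\{z<h_i\}\setminus\Omega_\ell$. The result is a disk bounded by $\gamma_{\tau^\ell,\ell}$, whose area tends to $J_\tau(G_i)=\min J_\tau$.

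On the other hand, in each of the four problems a minimizer $T_\ell$ for this curve lies in $\overline{\mathbb B}$ by the convex hull property, and is properly embedded \cite{MY,HS}. So, with the appropriate orientation, $T_\ell=\partial\cur{G^\ell}-\cur{\Omega_\ell}$ for some $G^\ell\subset\mathbb B$. A subsequence of the $G^\ell$ converges in $L^1$ to a set $G$, and then $T_\ell\to\partial\cur G-\lambda_\tau\cur{S^2}$. Lower semicontinuity of mass gives $J_\tau(G)\le\min J_\tau$. Hence $G=G_i$ for some $i$ with $\tau_i$ maximal, and in particular with $\tau_i\ge1/(j+1)$.

Fix a smooth $2$-form $\omega$, compactly supported in $\mathbb B$, with integral $h_i$ over the flat disk at height $h_i$ for each $i$. In (III) and (IV), extend it to $\R^n$. Fix $\eta>0$ such that the intervals $[h_i-\eta,h_i+\eta]$ are disjoint. The preceding argument shows that, for a fixed large $\ell$ and all $\tau\in\Delta$,
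\begin{equation}\label{label}
\begin{array}{c}
\text{every minimizer $T$ for $\gamma_{\tau,\ell}$ satisfies $|T(\omega)-h_i|<\eta$}\\
\text{for some $i$ with $\tau_i>0$.}
\end{array}
\end{equation}
By Lemma \ref{compact}, (\ref{label}) persists for all families of curves that are uniformly $C^1$-close to this one. For such a continuous family, let $C_i\subset\Delta$ be the closed set of parameters at which some minimizer satisfies $|T(\omega)-h_i|\le\eta$. By (\ref{label}), each face of $\Delta$ is covered by the sets $C_i$ indexed by its vertices. The Knaster--Kuratowski--Mazurkiewicz lemma gives a point of $C_0\cap\dots\cap C_j$. At this point there are at least $j+1$ minimizers.

Now identify $\Delta$ with $[0,1]^j$ by a homeomorphism, and extend the family to $P=[0,1]^j\times[0,1]^{d-j}$ independently of the last variables. The families in $\PP^k$ that are uniformly $C^1$-close to it form a nonempty open set. For each of them, $\NN_j$ projects onto $[0,1]^{d-j}$. This proves the first assertion.

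For the second, take $d$ distant translates of the family with $j=1$, and let the $a$-th one depend on $t_a$. Consider any nearby family. By the monotonicity formula, its minimizers stay within a bounded distance of the boundary. So they are exactly the sums of minimizers for the $d$ components.

The $a$-th component defines closed sets $C^a_0,C^a_1$ covering $P$, as above. By (\ref{label}), the function $\operatorname{dist}(t,C^a_0)-\operatorname{dist}(t,C^a_1)$ has opposite signs on the faces $t_a=0$ and $t_a=1$. By the Poincar\'e--Miranda theorem, these $d$ functions have a common zero. There every component has at least two minimizers, so the union has at least $2^d$.
\end{proof}

\section{Further remarks}

For single curves in a $3$-manifold, genericity can be improved to openness. For disks in domains of $\R^3$ and $k=3$, this is \cite[Theorem 5.10]{Co2}.

\begin{thm}
Let $M$ be a compact, orientable, mean convex $3$-manifold and $2\le k\le\infty$. In {\rm(I)} and {\rm(II)}, the admissible $C^k$ curves with a unique minimizer contain an open dense set.
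\end{thm}

\begin{proof}
A minimizer $\Sigma$ with smooth boundary is a connected surface, smoothly embedded up to the boundary \cite{MY,HS,St}. By the maximum principle and the Hopf lemma, it either lies in $\partial M$, or meets $\partial M$ only along $\Gamma$, transversally. It is stable in both cases; in the first, use that the lowest Dirichlet eigenfunction has one sign. Call a smooth curve \emph{good} if its minimizer is unique and strictly stable.

First we show that curves $C^2$-close to a good curve have a unique minimizer. Extend the minimizer $\Sigma$ of the good curve to a slightly larger surface $\Sigma'\subset N$, on which the second variation of area is still coercive. By Lemma \ref{compact} and Allard's interior and boundary theorems \cite{Al}, two minimizers for a nearby curve are $C^1$-small graphs over the same domain in $\Sigma'$, with the same boundary values. Area is strictly convex along the segment between two distinct such graphs. Both are critical, so they coincide.

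It remains to approximate a smooth curve by good ones. Take a one-parameter family $\gamma_t$ of nearby curves that moves with nowhere vanishing normal velocity in $\partial M$ and satisfies the conclusion of Theorem \ref{extreme}. The function $A(\gamma_t)$ is semiconcave. So for almost every $t$ it has a second order Taylor expansion at $t$, and the minimizer $\Sigma$ for $\gamma_t$ is unique. Fix such a $t$.

If $\Sigma\subset\partial M$, remove a thin collar from it. The remaining surface is minimizing and strictly stable. Any other minimizer for its boundary has the same conormal, since otherwise gluing back the collar and rounding the crease would give area less than that of $\Sigma$. By Lemma \ref{uc}, the new boundary is good.

Suppose that $\Sigma$ is transversal to $\partial M$ and is not strictly stable. Then it has a Jacobi field $\phi$ that is positive in the interior, with $\phi=0$ and $\partial_\nu\phi>0$ on the boundary. Let $a(h,\sigma)$ be the area obtained by deforming $\Sigma$ for time $\sigma$ in the direction $\phi$, and then applying an isotopy of $M$ that takes $\gamma_t$ to $\gamma_{t+h}$. Let $v$ be the velocity of this isotopy normal to $\Sigma$. By transversality, $v$ does not vanish on $\Gamma_t$. At $(0,0)$ we have $a_\sigma=a_{\sigma\sigma}=0$, and Green's formula gives
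$$a_{h\sigma}=\pm\int_{\Gamma_t}v\,\partial_\nu\phi\ne0.$$
For every constant $c$ and small $h$,
$$A(\gamma_{t+h})\le a(h,ch)=A(\gamma_t)+a_hh+\big(\tfrac12a_{hh}+c\,a_{h\sigma}\big)h^2+O(h^3).$$
The coefficient of $h^2$ can be made arbitrarily negative, which contradicts the Taylor expansion. So $\gamma_t$ is good.
\end{proof}

Smooth curves are $C^0$-dense, so when $\partial M$ is smooth our results include the density statements of \cite{CE}. We have not treated families of merely continuous curves, or manifolds with corners, so their $C^0$ theorems in full generality are not special cases of ours. We also do not know whether the families in Theorems \ref{extreme} and \ref{free} contain an open dense set when $d\ge1$.

\end{document}
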